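# The Aubry–André formula for quantum walks and the measure of the spectrum for even quasi-periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every irrational frequency, the spectrum of the unitary almost Mathieu operator with couplings $\lambda_1,\lambda_2$ has length $4|\arcsin\lambda_1-\arcsin\lambda_2|$. We also treat the four-step Floquet drive on the square lattice at any irrational flux, and its static counterpart, which includes the quasi-periodic Kitaev chain and the anisotropic honeycomb lattice. In both models the measure of the spectrum is four times the difference of the two middle couplings.

These formulas rest on an inequality for reflection-symmetric operators that needs neither smoothness nor arithmetic conditions. For a Schrödinger operator with any number of frequencies and any even continuous potential $v$, it shows that the Lyapunov exponent is positive on a part of the spectrum of measure at least $|v(\eta)-v(\eta')|-4$, where $\eta,\eta'$ are any two half-periods.

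## 1. Introduction

This paper determines the Lebesgue measure of the spectrum for several quasi-periodic quantum walks and Hamiltonians, at all couplings and all irrational frequencies. Throughout, $\mathbb T=\mathbb R/\mathbb Z$, $e(y)=e^{2\pi iy}$, and $|\cdot|$ denotes length on the line or on the unit circle.

### 1.1. History and background

Aubry and André [AA] conjectured that the spectrum of the almost Mathieu operator
$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+2\lambda\cos2\pi(x+n\alpha)\,\psi_n,\qquad\lambda\ge0,$$
has measure $4|1-\lambda|$ for every irrational $\alpha$. The proof took more than twenty years [T, AvMS, L, JK1, AK]. It combines exact computations at rational frequencies with continuity estimates and, for the last cases, renormalization.

The quantum walk counterpart of $H$ is the *unitary almost Mathieu operator* of Cedzich, Fillman and Ong [CFO]. Let $U\delta_n=\delta_{n+1}$ and $\lambda'=\sqrt{1-\lambda^2}$. For $\lambda_1,\lambda_2\in[0,1]$, it is the operator $SQ$ on $\ell^2(\mathbb Z)\otimes\mathbb C^2$, where
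$$S=\begin{pmatrix}\lambda_1U&-\lambda_1'\\ \lambda_1'&\lambda_1U^{-1}\end{pmatrix},\qquad Q_n=\begin{pmatrix}\lambda_2\cos t_n+i\lambda_2'&-\lambda_2\sin t_n\\ \lambda_2\sin t_n&\lambda_2\cos t_n-i\lambda_2'\end{pmatrix}.$$
Here $Q$ acts at the site $n$ by $Q_n$, and $t_n=2\pi(x+n\alpha)$. For irrational $\alpha$ the spectrum $\Sigma_{\lambda_1,\lambda_2}$ does not depend on $x$, and by [CFO, Corollary 2.6]
$$\Sigma_{\lambda_1,\lambda_2}=\Sigma_{\lambda_2,\lambda_1}.\tag{1.1}$$

Two of the three classical almost Mathieu problems now have answers for this model. The metal–insulator transition at $\lambda_1=\lambda_2$ was established in [CFO]; see [Y] for its arithmetic version. The Dry Ten Martini Problem was solved by Borgnia, Faust and Li [BFL]. The third problem is the measure of the spectrum. To our knowledge, it has been found only when a coupling vanishes and when $\lambda_1=\lambda_2$, where it is zero [FOZ, CFO].

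### 1.2. The unitary almost Mathieu operator

Our first result solves this problem.

**Theorem 1.1.** *For every irrational $\alpha$ and all $\lambda_1,\lambda_2\in[0,1]$,*
$$|\Sigma_{\lambda_1,\lambda_2}|=4\,|\arcsin\lambda_1-\arcsin\lambda_2|.$$

### 1.3. Models with four couplings

Let $\Phi$ be irrational, and let $T_1,T_2$ be unitary operators with $T_1T_2=e(\Phi)T_2T_1$. Put $T_3=T_1^{-1}$, $T_4=T_2^{-1}$, and
$$X_j=\begin{pmatrix}0&T_j\\T_j^*&0\end{pmatrix},\qquad W(\theta)=e^{i\theta_4X_4}e^{i\theta_3X_3}e^{i\theta_2X_2}e^{i\theta_1X_1},\qquad H(w)=\sum_{j=1}^4w_jX_j.$$
The irrational rotation algebra is simple, so the spectra of these operators do not depend on the choice of $T_1,T_2$.

If $T_1,T_2$ are the magnetic translations on $\mathbb Z^2$, then $W(\theta)$ consists of two copies of the four-step drive of Rudner, Lindner, Berg and Levin [RLBL] in a uniform magnetic field. At the $j$-th step, each site of one sublattice is coupled to its neighbour in the $j$-th direction.

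Write $\theta_{(1)}\ge\dots\ge\theta_{(4)}$ for the decreasing rearrangement of $\theta$, and similarly for $w$.

**Theorem 1.2.** *For every irrational $\Phi$ and every $\theta\in[0,\pi/2]^4$, the spectrum of $W(\theta)$ has measure $4(\theta_{(2)}-\theta_{(3)})$.*

**Theorem 1.3.** *For every irrational $\Phi$ and every $w\in[0,\infty)^4$, the spectrum of $H(w)$ has measure $4(w_{(2)}-w_{(3)})$.*

**Example 1.4.** Take $w=(1+\Delta,\lambda,1-\Delta,\lambda)$ with $0\le\Delta\le1$. Then $H(w)$ is the one-particle Hamiltonian of the Kitaev chain, or of the anisotropic XY chain, in an almost Mathieu field. Its spectrum has measure
$$4\,\mathrm{dist}\bigl(\lambda,[1-\Delta,1+\Delta]\bigr).$$
This vanishes exactly on the critical region observed numerically in [SC, WLXH]. The case $\Delta=0$ is the original Aubry–André formula, for which we obtain a new proof.

**Example 1.5.** Setting $w_4=0$ gives the honeycomb lattice with three arbitrary hopping amplitudes. The measure of the spectrum is four times the difference of the two smaller ones. For equal amplitudes it is known to be zero [BHJ].

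### 1.4. Even continuous potentials

Half of the argument uses only a reflection symmetry. Let $\alpha\in\mathbb R^d$ be such that $1,\alpha_1,\dots,\alpha_d$ are rationally independent, and consider
$$(H_x\psi)_n=\psi_{n+1}+\psi_{n-1}+v(x+n\alpha)\psi_n,\qquad x\in\mathbb T^d.$$
Let $\Sigma$ be the spectrum, and let $Z\subset\Sigma$ be the set where the Lyapunov exponent vanishes.

**Theorem 1.6.** *Let $v:\mathbb T^d\to\mathbb R$ be continuous and even. Then for all $\eta,\eta'\in\{0,\frac12\}^d$,*
$$|\Sigma\setminus Z|-|Z|\ \ge\ |v(\eta)-v(\eta')|-4.$$

For the almost Mathieu operator the Lyapunov exponent equals $\max(0,\log\lambda)$ on the spectrum [BJ]. In that case the inequality is therefore an equality at every coupling.

**Corollary 1.7.** *If $v(x)=\sum_j2\lambda_j\cos2\pi x_j$ with $\lambda_j\ge0$, then $|\Sigma|\ge4(\lambda_1+\dots+\lambda_d-1)$ for every $\alpha$ as above.*

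**Remark 1.8.** For suitable large analytic potentials and Diophantine $\alpha$, the multi-frequency spectrum is known to be an interval [GSV]. Theorem 1.6 gives less, but it allows Liouville frequencies and potentials that are only continuous.

### 1.5. Main ideas and scheme of the proof

Avron, van Mouche and Simon [AvMS] computed the total length of the almost Mathieu bands common to all phases by separating even eigenfunctions from odd ones. Gorodetski and Kleptsyn [GK] wrote integrals over the almost Mathieu spectrum as a signed sum of four traces, one for each reflection-symmetric phase. We use their signed sum, with each trace replaced by a spectral shift function $\xi_j$ with values in $[0,1]$. The integral of
$$\chi=\xi_1-\xi_2-\xi_3-\xi_4$$
is explicit.

In [AvMS, GK] the sum is evaluated through Chambers' formula and the ordering of even and odd eigenvalues at rational frequencies. We replace this step by a winding number argument, which shows that $\chi$ is an *even* integer in every gap. Since $\chi\le1$, it follows that $\chi\le0$ off the spectrum. Kotani theory gives $\chi=-1$ on $Z$. Hence
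$$\int\chi\le|\Sigma\setminus Z|-|Z|.$$

Each exactly solvable model above has two realizations with the same spectrum. In one of them this inequality bounds $|\Sigma|$ from below. In the other $\Sigma=Z$, and we obtain a matching upper bound.

Section 2 treats quantum walks and Section 3 treats Jacobi matrices. Section 4 gives the criterion for $\Sigma=Z$, and the main results are proved in Section 5.

## 2. Symmetric quantum walks

### 2.1. Setting

Fix an irrational $\alpha\in\mathbb R$ and two continuous maps
$$G^s=\begin{pmatrix}a^s&b^s\\-\overline{b^s}&\overline{a^s}\end{pmatrix}:\mathbb T\to SU(2),\qquad s=0,1.$$
We assume that
$$a^s(-y)=\overline{a^s(y)},\qquad\log|b^s|\in L^1(\mathbb T).\tag{2.1}$$
The functions $b^s$ may have zeros.

For $x\in\mathbb T$, let $G_k=G^{k\bmod2}(x+k\alpha/2)$ act on $\ell^2(\{k,k+1\})$, and denote its first row by $(a_k,b_k)$. The walk is
$$W_x=\mathcal M\mathcal L,\qquad\mathcal L=\bigoplus_nG_{2n},\qquad\mathcal M=\bigoplus_nG_{2n+1}.$$
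The shift by two sites conjugates $W_x$ to $W_{x+\alpha}$, so the spectrum does not depend on $x$. Conjugation by a diagonal unitary operator changes the arguments of the $b_k$ at will and preserves the $a_k$. Thus *the spectrum depends only on $a^0$ and $a^1$*. We work with its complex conjugate,
$$\Sigma^*=\{z:1-zW_x\text{ is not invertible}\}.$$

Let $\zeta^2=z$. The equation $\psi=zW_x\psi$ is equivalent to $(\psi,\varphi)=\zeta\,\mathcal U(\psi,\varphi)$, where $\mathcal U(\psi,\varphi)=(\mathcal M\varphi,\mathcal L\psi)$ is unitary. Put $(p_k,q_k)=(\psi_k,\varphi_k)$ for even $k$, and $(p_k,q_k)=(\varphi_k,\psi_k)$ for odd $k$. The equation becomes
$$q_k=\zeta(a_kp_k+b_kq_{k+1}),\qquad p_{k+1}=\zeta(-\bar b_kp_k+\bar a_kq_{k+1}).\tag{2.2}$$
If $\zeta b_k\neq0$, this can be written as
$$\binom{p_{k+1}}{\zeta q_{k+1}}=\frac{B_k}{\zeta b_k}\binom{p_k}{\zeta q_k},\qquad B_k=\begin{pmatrix}-z&\bar a_k\\-a_kz&1\end{pmatrix},\qquad\det B_k=-z|b_k|^2.\tag{2.3}$$

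Let $\mathbb E$ denote the average over $x$ and over the parity of $k$. It is invariant under $k\mapsto k+1$. The Lyapunov exponent
$$L(z)=\lim_{K\to\infty}\frac1K\int\log\|B_{K-1}\cdots B_0\|\,dx-\mathbb E\log|b_k|$$
is upper semicontinuous. We set $Z=\{z\in\partial\mathbb D:L(z)=0\}$.

### 2.2. Schur functions

Let $\phi_a(u)=(a-u)/(1-\bar au)$. For fixed $|z|<1$, the maps $u\mapsto z\phi_a(u)$ with $|a|\le1$ contract the hyperbolic metric of $\mathbb D$ uniformly. Hence the recursions
$$f_k=\phi_{a_k}(zf_{k+1}),\qquad g_k=\phi_{\bar a_k}(zg_{k-1})\tag{2.4}$$
have unique solutions with values in $\overline{\mathbb D}$. They are holomorphic in $z$ and continuous in $x$. By (2.1) and uniqueness,
$$g_k(x)=f_{2s-k}(-x-s\alpha),\qquad s=0,1.\tag{2.5}$$

Put
$$u_k=zf_kg_{k-1},\qquad d_k=1-\bar a_kzf_{k+1},\qquad\tilde d_k=1-a_kzg_{k-1}.$$
From (2.4) we get
$$D_k:=1-\bar a_kzf_{k+1}-a_kzg_{k-1}+z^2f_{k+1}g_{k-1}=(1-u_k)d_k=(1-u_{k+1})\tilde d_k.\tag{2.6}$$

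**Lemma 2.1.** *At every point of $\partial\mathbb D\setminus\Sigma^*$, the functions $f_k,g_k$ have limits that are unimodular and continuous in $x$. At such a point, $u_k\ne1$ and $D_k\ne0$ for all $x$ and $k$.*

*Proof.* Let $0<|z|<1$ and fix $k$. Put $p_k=1/(1-u_k)$, and define
$$q_j=\zeta f_jp_j,\quad p_{j+1}=-\frac{\zeta\bar b_jp_j}{d_j}\quad(j\ge k),\qquad q_j=\frac{\zeta b_jq_{j+1}}{\tilde d_j},\quad p_j=\zeta g_{j-1}q_j\quad(j<k).$$
By (2.4), all the equations (2.2) hold except the one for $p_k$, in which the left side exceeds the right side by $1$.

The quantity $I_j=|p_j|^2-|q_j|^2$ is nonnegative for $j\ge k$ and nonpositive for $j<k$. For $j\ne k-1$, unitarity of $G_j$ gives
$$I_j-I_{j+1}=(1-|z|)\bigl(|p_j|^2+|q_{j+1}|^2\bigr).$$
Summing over each half-line shows that $(p,q)\in\ell^2$. Therefore $1/(1-u_k)$ is a diagonal entry of $(1-\zeta\mathcal U)^{-1}$, and $\zeta f_k/(1-u_k)$ is another entry.

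Now let $z$ tend to a point of $\partial\mathbb D\setminus\Sigma^*$. There $1-\zeta\mathcal U$ is invertible, since $\mathcal U^2=\mathcal{ML}\oplus\mathcal{LM}$. The inverse is continuous in $(x,\zeta)$, and for $|\zeta|=1$ its diagonal entries have real part $\frac12$. So $u_k$ and $f_k$ have limits that are continuous in $x$, with $|u_k|=1$ and $u_k\ne1$. It follows that $|f_k|=1$, and that $g_{k-1}=u_k/(zf_k)$ also has a continuous unimodular limit.

Finally, $d_k\neq0$ if $|a_k|<1$. If $|a_k|=1$, then $g_k=\bar a_k$, so $d_k=1-u_{k+1}\ne0$. In both cases $D_k\ne0$ by (2.6). ∎

### 2.3. Kotani's identity

The next lemma is Kotani's theorem in the unitary setting; see [K] and [S2, Section 10.11]. We include a proof because we need it at every phase, including those at which some $b_k$ vanishes.

**Lemma 2.2.** *For every $x$ and $k$, the boundary values satisfy $zf_k=\overline{g_{k-1}}$ for almost every $z\in Z$.*

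*Proof.* Let $z=re^{it}$ with $0<r<1$. Put $h(z)=\mathbb E\log d_k$ and $\ell=\operatorname{Re}h-\mathbb E\log|b_k|$. By (2.6), $\operatorname{Re}h=\mathbb E\log|\tilde d_k|$. Since $B_k(g_{k-1},1)^T=\tilde d_k(g_k,1)^T$, we have $\ell\le L$.

Average the logarithm of the identity $1-|f_k|^2=|b_k|^2(1-r^2|f_{k+1}|^2)/|d_k|^2$. This gives
$$2\ell=\mathbb E\sum_{n\ge1}\frac{1-r^{2n}}n|f_k|^{2n}\ \ge\ 2\log\frac1r\cdot\mathbb E\sum_{n\ge1}r^n|f_k|^{2n}.\tag{2.7}$$
The same holds with $g$ in place of $f$.

Next let $Y_k=(zf_k)'g_{k-1}/(1-u_k)$, where the prime denotes $\partial_z$. Differentiating (2.4) and using (2.6), we find
$$Y_k=\frac{u_k}{z(1-u_k)}-\frac{z|b_k|^2g_{k-1}(zf_{k+1})'}{d_kD_k},\qquad Y_{k+1}=\frac{(\bar a_k-zg_{k-1})(zf_{k+1})'}{D_k}.$$
Since $z|b_k|^2g_{k-1}+(\bar a_k-zg_{k-1})d_k=\bar a_kD_k$, it follows that
$$Y_k-Y_{k+1}=\frac{u_k}{z(1-u_k)}+\frac{d_k'}{d_k}.$$
Averaging gives $zh'=-\mathbb E\,u_k/(1-u_k)$. In particular, $r\partial_r\ell=-\mathbb E\sum_{n\ge1}\operatorname{Re}u_k^n$. Together with (2.7), this yields
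$$\frac{\ell}{\log(1/r)}+r\partial_r\ell\ \ge\ \frac12\,\mathbb E\sum_{n\ge1}r^n\bigl|(e^{it}f_k)^n-\bar g_{k-1}^{\,n}\bigr|^2\ \ge\ \frac r2\,\mathbb E\bigl|e^{it}f_k-\bar g_{k-1}\bigr|^2.\tag{2.8}$$

The harmonic function $r\partial_r\ell=\operatorname{Re}zh'$ is at most $\frac12$, so it has a finite radial limit for almost every $t$. If also $e^{it}\in Z$, then $\ell\to0$ as $r\to1$, because $0\le\ell\le L$ and $L$ is upper semicontinuous. By the mean value theorem, the left side of (2.8) then tends to zero. Fatou's lemma and Fubini's theorem now give the assertion for almost every $x$.

Finally, $zf_k-\bar g_{k-1}$ is a uniformly bounded harmonic function of $z$ that depends continuously on $x$. Its boundary values are therefore weak-$*$ continuous in $x$. So they vanish almost everywhere on $Z$ for every $x$. ∎

### 2.4. The inequality for four phases

For $s\in\{0,1\}$, let $F^s(y)$ be the function $zf_{s+1}$ taken at the phase $x=y-s\alpha/2$. By (2.5), at this phase
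$$a_s=a^s(y),\qquad zf_{s+1}=F^s(y),\qquad zg_{s-1}=F^s(-y).\tag{2.9}$$

For $\eta\in\{0,\frac12\}$ the number $a^s(\eta)$ is real, and we put
$$\gamma_{s,\eta}=\arccos a^s(\eta)\in[0,\pi].$$
Let $\xi_{s,\eta}(z)$ be the harmonic measure of the arc $\{e^{it}:|t|\le\gamma_{s,\eta}\}$ at the point $F^s(\eta)\in\mathbb D$. This is a harmonic function of $z$ with values in $[0,1]$. Since $F^s(\eta)$ vanishes at $z=0$, its boundary values satisfy
$$\int_0^{2\pi}\xi_{s,\eta}(e^{it})\,dt=2\gamma_{s,\eta}.\tag{2.10}$$

**Lemma 2.3.** *Each $\xi_{s,\eta}$ equals $\frac12$ almost everywhere on $Z$.*

*Proof.* Write $F=F^s(\eta)$, $\gamma=\gamma_{s,\eta}$ and $a=\cos\gamma$. By Lemma 2.2 and (2.9), almost everywhere on $Z$ we have $\bar F=g_s=\phi_a(F)$, that is,
$$2\operatorname{Re}F=a(1+|F|^2).$$
If $|F|=1$, this means $F=e^{\pm i\gamma}$. A bounded holomorphic function that vanishes at the origin takes these boundary values only on a null set. If $|F|<1$, the equation forces $|a|<1$ and places $F$ on the hyperbolic geodesic with endpoints $e^{\pm i\gamma}$. On this geodesic the harmonic measure of the arc is $\frac12$. ∎

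**Lemma 2.4.** *On $\partial\mathbb D\setminus\Sigma^*$, the four functions $\xi_{s,\eta}$ take values in $\{0,1\}$, and their sum is even.*

*Proof.* Fix $z\in\partial\mathbb D\setminus\Sigma^*$. By Lemma 2.1 we can write $F^s(y)=e^{2i\tau(y)}$ with a continuous $\tau:\mathbb R\to\mathbb R$. Then $\tau(y+1)=\tau(y)+\pi\nu_s$, where $\nu_s$ is the degree of the circle map $x\mapsto f_{s+1}(x)$. By (2.6) and (2.9),
$$\rho(y):=\tfrac12D_s\,e^{-i(\tau(y)+\tau(-y))}=\cos\bigl(\tau(y)+\tau(-y)\bigr)-\operatorname{Re}\Bigl(\overline{a^s(y)}\,e^{i(\tau(y)-\tau(-y))}\Bigr).$$
This function is real and continuous, and it has no zeros by Lemma 2.1. So it has constant sign. Moreover,
$$\rho(0)=\operatorname{Re}F^s(0)-a^s(0),\qquad\rho(\tfrac12)=(-1)^{\nu_s}\bigl(\operatorname{Re}F^s(\tfrac12)-a^s(\tfrac12)\bigr).$$

In particular, $F^s(\eta)$ is not an endpoint of the arc defining $\xi_{s,\eta}$. Thus $\xi_{s,\eta}=1$ if $\operatorname{Re}F^s(\eta)>a^s(\eta)$, and $\xi_{s,\eta}=0$ otherwise. Comparing the signs of $\rho(0)$ and $\rho(\frac12)$ gives
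$$\xi_{s,0}+\xi_{s,1/2}\equiv\nu_s\pmod2.$$

It remains to show that $\nu_0=\nu_1$. The circle map $u_2=zf_2g_1$ omits the value $1$, so its degree is zero. By (2.5), $g_1(x)=f_1(-x-\alpha)$ has degree $-\nu_0$. Hence $\nu_1-\nu_0=0$. ∎

**Theorem 2.5.** *Assume (2.1), and let $\gamma_1,\dots,\gamma_4$ be the four angles $\gamma_{s,\eta}$, listed in any order. Then*
$$|\Sigma^*\setminus Z|-|Z|\ \ge\ 2(\gamma_1-\gamma_2-\gamma_3-\gamma_4),\tag{2.11}$$
$$|Z|\le4\min_j\gamma_j.\tag{2.12}$$

*Proof.* Number the functions $\xi$ in the same order, and put $\chi=\xi_1-\xi_2-\xi_3-\xi_4$. Then $\chi\le1$. Off $\Sigma^*$ it is an even integer by Lemma 2.4, so $\chi\le0$ there. By Lemma 2.3, $\chi=-1$ almost everywhere on $Z$. Integrating and using (2.10) gives (2.11). Likewise, $\frac12|Z|\le\int\xi_j=2\gamma_j$ gives (2.12). ∎

## 3. Jacobi matrices

### 3.1. Kotani's identity

Consider
$$(J_x\psi)_k=b_k\psi_{k+1}+b_{k-1}\psi_{k-1}+v_k\psi_k,$$
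where $b_k\ge0$ and $v_k\in\mathbb R$ are continuous functions of $x\in\mathbb T^d$, and $\log b_k$ is integrable. Assume that the shift by one or by two sites corresponds to a minimal translation of $x$, and define $\mathbb E$ as before.

If $J_x\psi=E\psi$ and $b_{k-1}\ne0$, then
$$\binom{b_k\psi_{k+1}}{\psi_k}=\frac{C_k}{b_{k-1}}\binom{b_{k-1}\psi_k}{\psi_{k-1}},\qquad C_k=\begin{pmatrix}E-v_k&-b_{k-1}^2\\1&0\end{pmatrix}.\tag{3.1}$$
Define $L(E)$ as in Section 2.1, with $C_k$ in place of $B_k$, and let $Z=\{E\in\mathbb R:L(E)=0\}$.

For $\operatorname{Im}E>0$, let $m_k$, $n_k$ and $\mathcal G_k$ be the $(k,k)$ entries of the resolvents of $J_x$ on $[k,\infty)$, on $(-\infty,k]$ and on $\mathbb Z$, respectively. With $M_k=b_k^2m_{k+1}$ and $N_k=b_{k-1}^2n_{k-1}$, we have
$$-\frac1{m_k}=E-v_k+M_k,\qquad-\frac1{n_k}=E-v_k+N_k,\qquad-\frac1{\mathcal G_k}=E-v_k+M_k+N_k.\tag{3.2}$$

**Lemma 3.1.** *For every $x$ and $k$, one has $E-v_k+M_k+\overline{N_k}=0$ for almost every $E\in Z$. Equivalently, $b_{k-1}^2m_k\overline{n_{k-1}}=1$ almost everywhere on $Z$.*

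*Proof.* We follow Simon [S1], checking that zeros of $b_k$ do no harm. Let $\varepsilon=\operatorname{Im}E>0$.

Let $P_K$ be the determinant of $J_x-E$ on $[1,K]$. Up to sign, it is an entry of $C_K\cdots C_1$. By Cramer's rule, $1/P_K$ is the product of the finite-volume versions of $m_1,\dots,m_K$, and also of those of $n_1,\dots,n_K$. The logarithmic derivative of $P_K$ is minus the trace of the finite-volume resolvent. Letting $K\to\infty$, we obtain
$$\ell:=-\mathbb E\log|b_km_k|=-\mathbb E\log|b_kn_k|\le L,\qquad\partial_\varepsilon\ell=\mathbb E\operatorname{Im}\mathcal G_k.$$

Put $\mu=\operatorname{Im}M_k+\varepsilon/2$ and $\nu=\operatorname{Im}N_k+\varepsilon/2$. By (3.2), $\operatorname{Im}M_{k-1}=b_{k-1}^2|m_k|^2(\varepsilon+\operatorname{Im}M_k)$. The logarithms of all these factors are integrable, so
$$2\ell=\mathbb E\log\Bigl(1+\frac\varepsilon{\operatorname{Im}M_k}\Bigr)\ge\varepsilon\,\mathbb E\frac1\mu.$$
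The same holds with $N_k$ and $\nu$. Since $\operatorname{Im}\mathcal G_k=(\mu+\nu)|\mathcal G_k|^2$, we get
$$4\Bigl(\frac\ell\varepsilon-\partial_\varepsilon\ell\Bigr)\ \ge\ \mathbb E\Bigl[\Bigl(\frac1\mu+\frac1\nu\Bigr)|\mathcal G_k|^2\,\bigl|\operatorname{Re}E-v_k+M_k+\overline{N_k}\bigr|^2\Bigr].$$

As in Lemma 2.2, the left side tends to zero as $\varepsilon\to0$ at almost every point of $Z$. Wherever $M_k$ and $N_k$ have finite limits, the factor $(1/\mu+1/\nu)|\mathcal G_k|^2$ stays bounded away from zero. This proves the identity for almost every $x$.

Finally, let $c(u)=(u-i)/(u+i)$. The identity says that the bounded harmonic function $c(E-v_k+M_k)-\overline{c(N_k)}$ vanishes almost everywhere on $Z$. By weak-$*$ continuity this extends to every $x$. ∎

### 3.2. Spectral shift functions

Define
$$\xi^{\rm site}_x=\frac1\pi\arg\mathcal G_0(E+i0).$$
If $J_x$ is invariant under the reflection that exchanges the sites $k$ and $k+1$, define also
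$$\xi^{\rm bond}_x=\frac1\pi\arg\frac{1+b_km_{k+1}}{1-b_km_{k+1}}(E+i0).$$
Both functions take values in $[0,1]$.

**Lemma 3.2.** *Both functions equal $\frac12$ almost everywhere on $Z$, and*
$$\int\bigl(\xi^{\rm site}_{x'}-\xi^{\rm site}_x\bigr)\,dE=v_0(x)-v_0(x'),\qquad\int\xi^{\rm bond}_x\,dE=2b_k.$$
*In particular, if $J_x$ is symmetric about the bond $\{k,k+1\}$, then $|Z|\le4b_k$.*

*Proof.* The integrals are standard trace formulas, cf. [GS]. They follow by comparing the $1/E$ terms in the exponential representation of a Herglotz function, using $\mathcal G_0=-E^{-1}-v_0E^{-2}+O(E^{-3})$ and $m_{k+1}=-E^{-1}+O(E^{-2})$.

By Lemma 3.1 and (3.2), $\mathcal G_0$ is purely imaginary almost everywhere on $Z$. It is also finite and nonzero almost everywhere, so $\xi_x^{\rm site}=\frac12$ there.

At a symmetric bond $n_k=m_{k+1}$, so Lemma 3.1 gives $|b_km_{k+1}|=1$ almost everywhere on $Z$. If $b_k=0$, this says that $Z$ is null. Otherwise, $b_km_{k+1}$ takes the values $\pm1$ only on a null set. On the rest of the upper unit semicircle, $(1+u)/(1-u)$ has argument $\pi/2$. ∎

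**Lemma 3.3.** *Let $J_x=H_x$ be as in Theorem 1.6, and let $E\in\mathbb R\setminus\Sigma$. For each $\eta\in\{0,\frac12\}^d$, the numbers $\xi^{\rm site}_\eta(E)$ and $\xi^{\rm bond}_{\eta-\alpha/2}(E)$ lie in $\{0,1\}$. The parity of their sum does not depend on $\eta$.*

*Proof.* The operator $H_\eta$ is symmetric about the site $0$, and $H_{\eta-\alpha/2}$ is symmetric about the bond $\{0,1\}$.

Since $E\notin\Sigma$, the transfer matrix cocycle is uniformly hyperbolic [J]. So the line of solutions decaying at $+\infty$ depends continuously on $x\in\mathbb T^d$. Choose a real solution $u(x)$ in this line, continuous in $x\in\mathbb R^d$, with $u_0^2+u_1^2=1$. Then $u(x-n)=\kappa(n)u(x)$ for $n\in\mathbb Z^d$, where $\kappa(n)=\pm1$ does not depend on $x$.

As $v$ is even, $k\mapsto u_{-k}(-x)$ and $k\mapsto u_{1-k}(-x-\alpha)$ are solutions at the phase $x$ that decay at $-\infty$. Their Wronskians with $u(x)$ are
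$$\rho_0(x)=u_1(x)u_0(-x)-u_0(x)u_{-1}(-x),\qquad\rho_1(x)=u_1(x)u_1(-x-\alpha)-u_0(x)u_0(-x-\alpha).$$
They never vanish, so each has constant sign on $\mathbb R^d$.

Recall that $m_1=-u_1/u_0$. At $x=\eta$ we have
$$\rho_0=\kappa(2\eta)\,u_0(u_1-u_{-1}),\qquad\mathcal G_0=\frac{u_0}{u_1-u_{-1}}.$$
At $x=\eta-\alpha/2$ we have
$$\rho_1=\kappa(2\eta)\,(u_1^2-u_0^2),\qquad\frac{1+m_1}{1-m_1}=\frac{u_0-u_1}{u_0+u_1}.$$
Both quotients are therefore real, finite and nonzero. Their product has the sign of $-\rho_0\rho_1$, which does not depend on $\eta$. ∎

## 4. Vanishing of the Lyapunov exponent on the spectrum

We use a standard argument from Avila's global theory [A, JM]. For the unitary almost Mathieu operator its conclusion is already contained in [CFO].

Let $A:\mathbb T\to M_2(\mathbb C)$ be an analytic cocycle over an irrational rotation, with $\det A\not\equiv0$. Let $\Lambda(y)$ be the top Lyapunov exponent of $A(\cdot+iy)$; it is a convex function of $y$. The cocycle is *dominated* if there is a continuous invariant splitting $\mathbb C^2=E^+\oplus E^-$ such that some iterate stretches $E^+$ strictly more than $E^-$ at every point. Domination is an open condition.

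We need three facts from Avila, Jitomirskaya and Sadel [AJS, Section 1.2]. All of them allow $\det A$ to have zeros.

1. If the two Lyapunov exponents differ, then $A$ is dominated if and only if $\Lambda$ is affine near $0$.
2. The function $\Lambda$ is affine near every sufficiently small $y\ne0$.
3. If $A(\cdot+iy)$ is dominated, then $\Lambda'(y)\in2\pi\mathbb Z$.

**Proposition 4.1.** *Let $A=B_1B_0$ for a walk as in Section 2, with $|z|=1$. Alternatively, let $A=C_2C_1$, with $E\in\mathbb R$, for a Jacobi matrix whose shift by two sites is an irrational rotation of $x\in\mathbb T$. Suppose that, for each value of the spectral parameter,*
$$A(x)=A_-e(-x)+A_0+A_+e(x),$$
*and that the spectral radius of $A_-$ is at most $e^\delta$, where $\delta=\int\log|b_0b_1|\,dx$. Then $\Sigma^*\subset Z$ in the first case, and the spectrum is contained in $Z$ in the second.*

*Proof.* We have $\delta=\frac12\int\log|\det A|\,dx$ and $2L=\Lambda(0)-\delta\ge0$.

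The function $\Lambda$ is even. In the Jacobi case this holds because $A$ is real. For a walk it follows from $\sigma\overline{B_k}\sigma=-\bar zB_k$, where $\sigma$ exchanges the two coordinates.

Suppose that $L>0$. Then the two exponents of $A(\cdot+iy)$ differ for all small $y$. By (1)–(3), convexity and evenness, $\Lambda'=2\pi j$ on some interval $(0,y_0)$, with an integer $j\ge0$.

If $j\ge1$, convexity gives $\Lambda(0)\le\Lambda(y)-2\pi y$ for all $y>0$. But $e^{-2\pi y}A(x+iy)\to A_-e(-x)$ uniformly as $y\to\infty$. Upper semicontinuity of the top exponent then gives $\Lambda(0)\le\delta$, a contradiction. So $j=0$, and $A$ is dominated by (1). It remains dominated for nearby spectral parameters.

Choose $x$ so that no $b_k$ vanishes. The angle between $E^+$ and $E^-$ is bounded below. Hence, along the orbit of $x$, the matrices $A/|\det A|^{1/2}$ expand $E^+$ and contract $E^-$ exponentially. By (2.3) or (3.1), every nonzero solution grows exponentially in at least one direction.

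By Sch'nol's theorem, the spectrum is the closure of the set of parameters that admit a nonzero polynomially bounded solution; see [DFLY] for the unitary case. So our parameter does not belong to $\Sigma^*$, respectively to the spectrum. ∎

## 5. Proofs of main results

**Proof of Theorem 1.6.** Put
$$\chi=\xi^{\rm site}_{\eta'}-\xi^{\rm site}_\eta-\xi^{\rm bond}_{\eta-\alpha/2}-\xi^{\rm bond}_{\eta'-\alpha/2}\le1.$$
Off $\Sigma$ this is an even integer by Lemma 3.3, so $\chi\le0$ there. By Lemma 3.2, $\chi=-1$ almost everywhere on $Z$, and
$$v(\eta)-v(\eta')-4=\int\chi\,dE\le|\Sigma\setminus Z|-|Z|.$$
Exchanging $\eta$ and $\eta'$ completes the proof. Corollary 1.7 is the case $\eta=0$, $\eta'=(\frac12,\dots,\frac12)$. ∎

**Proof of Theorem 1.1.** Let $R=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and write $SQ=(SR)(R^{-1}Q)$. Identify the two components at the site $n$ with the sites $2n$ and $2n+1$.

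The operator $SR$ acts on each pair $\{2n+1,2n+2\}$ by a rotation with diagonal entries $\lambda_1'$. The operator $R^{-1}Q$ acts on $\{2n,2n+1\}$ by a matrix in $SU(2)$ with upper left entry $-\lambda_2\sin t_n$. After replacing $x$ by $x-\frac14$, we obtain a walk as in Section 2 with
$$a^0(y)=\lambda_2\cos2\pi y,\qquad a^1(y)=\lambda_1'.$$
It satisfies (2.1) whenever $\lambda_1>0$.

Put $\beta_j=\arcsin\lambda_j$. The four angles are $\frac\pi2+\beta_2$, $\frac\pi2-\beta_2$, $\beta_1$ and $\beta_1$. So (2.11) reads
$$|\Sigma^*\setminus Z|-|Z|\ge4(\beta_2-\beta_1).\tag{5.1}$$

By (1.1) we may assume that $\lambda_2\le\lambda_1$. If $\lambda_2=0$, the walk has constant coefficients and its spectrum is $\{z\in\partial\mathbb D:|\operatorname{Re}z|\le\lambda_1\}$, which has measure $4\beta_1$. So let $\lambda_2>0$.

*Lower bound.* Apply (5.1) with the two couplings exchanged. By (1.1), this gives $|\Sigma_{\lambda_1,\lambda_2}|\ge4(\beta_1-\beta_2)$.

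*Upper bound.* In Proposition 4.1 we have
$$A_-=-\frac{z\lambda_2}2\begin{pmatrix}\lambda_1'&1\\1&\lambda_1'\end{pmatrix},\qquad e^\delta=\lambda_1\exp\int\log\sqrt{1-\lambda_2^2\cos^22\pi y}\,dy=\frac{\lambda_1(1+\lambda_2')}2.$$
The spectral radius of $A_-$ is $\lambda_2(1+\lambda_1')/2\le e^\delta$. Hence $\Sigma^*\subset Z$, and (5.1) gives $|\Sigma_{\lambda_1,\lambda_2}|\le|Z|\le4(\beta_1-\beta_2)$. ∎

In the remaining proofs we use that the measure of the spectrum is upper semicontinuous under norm convergence of unitary or self-adjoint operators. Indeed, any neighbourhood of the limiting spectrum eventually contains the approximating spectra.

**Proof of Theorem 1.2.** *Reduction to a walk.* Put
$$\alpha=2\Phi,\qquad V=T_2T_1^{-1},\qquad U=T_2^{-1}T_1^{-1}.$$
Then $VU=e(\alpha)UV$ and $T_1^{-2}=e(\alpha/2)UV$. Conjugation by $\operatorname{diag}(1,T_1)$ replaces the entries $T_1,\dots,T_4$ of $X_1,\dots,X_4$ by
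$$1,\qquad V,\qquad e(\alpha/2)UV,\qquad U.$$
By simplicity of the rotation algebra, we may take $U\delta_n=\delta_{n+1}$ and $V\delta_n=e(x+n\alpha)\delta_n$.

Number the sites as in the previous proof, and let $y=x+k\alpha/2$. On the pairs $\{k,k+1\}$ with $k$ even, $X_1$ and $X_2$ act by the first two matrices below. On the pairs with $k$ odd, $X_3$ and $X_4$ act by the last two:
$$\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\begin{pmatrix}0&e(y)\\e(-y)&0\end{pmatrix};\qquad\begin{pmatrix}0&e(-y)\\e(y)&0\end{pmatrix},\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{5.2}$$
Write $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$. Then $W(\theta)$ is a walk with
$$a^0=c_1c_2-s_1s_2e(y),\qquad|b^0|=|s_1c_2+c_1s_2e(y)|,$$
$$a^1=c_3c_4-s_3s_4e(y),\qquad|b^1|=|s_3c_4+c_3s_4e(y)|.$$

*Permutations of the angles.* The spectrum depends only on $a^0$ and $a^1$, so it is unchanged by the transposition $\theta_1\leftrightarrow\theta_2$. It is also unchanged by a cyclic permutation of the angles. Indeed, the pair $(T_2,T_3)$ satisfies the same commutation relation as $(T_1,T_2)$, and a cyclic permutation of unitary factors is a conjugation. These two permutations generate the symmetric group, so we may order the angles as we like.

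*Lower bound.* Take $\theta_1\ge\theta_2\ge\theta_3\ge\theta_4$. By upper semicontinuity we may assume that all the angles lie in $(0,\frac\pi2)$, so that (2.1) holds. The four angles $\gamma$ are $\theta_1\pm\theta_2$ and $\theta_3\pm\theta_4$. With $\gamma_1=\theta_1+\theta_2$, inequality (2.11) gives $|\Sigma^*|\ge4(\theta_2-\theta_3)$.

*Upper bound.* Now take $\theta_1\ge\theta_3\ge\theta_4\ge\theta_2$. We have to show that $|\Sigma^*|\le4(\theta_3-\theta_4)$.

If $\theta_3=0$, then $W(\theta)=e^{i\theta_1X_1}$. If $\theta_4=\frac\pi2$, then $W(\theta)$ is conjugate to a function of $X_2$, because $X_4X_3X_2X_1=e(\Phi)$. In both cases the spectrum is finite.

Otherwise (2.1) holds, and $e^\delta=s_1c_2s_3c_4>0$ by Jensen's formula. We have
$$A=B_1B_0=\begin{pmatrix}z^2-z\bar a_1a_0&\bar a_1-z\bar a_0\\z^2a_1-za_0&1-za_1\bar a_0\end{pmatrix}.$$
This is a trigonometric polynomial of degree at most one. The matrix $A_-$ is upper triangular, and its diagonal entries have moduli $c_1c_2s_3s_4$ and $s_1s_2c_3c_4$. Both are at most $e^\delta$, since $\theta_4\le\theta_1$ and $\theta_2\le\theta_3$. Proposition 4.1 and (2.12) give $|\Sigma^*|\le|Z|\le4(\theta_3-\theta_4)$. ∎

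**Proof of Theorem 1.3.** *Lower bound.* As $\varepsilon\downarrow0$, the self-adjoint operators $(i\varepsilon)^{-1}\log W(\varepsilon w)$ converge in norm to $H(w)$. By Theorem 1.2 their spectra have measure $4(w_{(2)}-w_{(3)})$. Upper semicontinuity gives the lower bound.

*Upper bound.* By (5.2), $H(w)$ has the same spectrum as the Jacobi matrix with $v_k=0$ and
$$b_k=|w_1+w_2e(x+k\alpha/2)|\quad(k\text{ even}),\qquad b_k=|w_3+w_4e(x+k\alpha/2)|\quad(k\text{ odd}).$$
As before, the spectrum is unchanged by $w_1\leftrightarrow w_2$ and by cyclic permutations. So we may take $w_1\ge w_3\ge w_4\ge w_2$.

If $w_3=0$, the spectrum is finite. Otherwise $e^\delta=w_1w_3>0$, and
$$A=C_2C_1=\begin{pmatrix}E^2-b_1^2&-Eb_0^2\\E&-b_0^2\end{pmatrix}.$$
The matrix $A_-$ is upper triangular, with spectral radius $\max(w_3w_4,w_1w_2)\le e^\delta$. By Proposition 4.1 the spectrum lies in $Z$.

At the phase $x=(1-\alpha)/2$ we have $b_{2-k}=b_k$ and $b_1=w_3-w_4$. Lemma 3.2 gives $|Z|\le4(w_3-w_4)=4(w_{(2)}-w_{(3)})$. ∎

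## 6. Concluding remarks

### 6.1. A pointwise form of Theorem 1.1

Let $0<\lambda_2\le\lambda_1$. We have shown that (5.1) is then an equality. So the function $\chi$, which is nonpositive in the gaps, must vanish almost everywhere in them. It follows that the indicator function of $\Sigma^*$ equals
$$\xi_{0,0}-\xi_{0,1/2}+\xi_{1,0}+\xi_{1,1/2}$$
almost everywhere. This is a unitary counterpart of the trace formula of [GK].

### 6.2. Several frequencies at small coupling

For one frequency, duality turns the lower bound at large coupling into a lower bound at small coupling. For $d\ge2$ the dual operator acts on $\mathbb Z^d$, and our argument does not apply to it.

**Question 6.1.** For the potential of Corollary 1.7, is $|\Sigma|\ge4(1-\lambda_1-\dots-\lambda_d)$ for every $\alpha$ as in Section 1.4?
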